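\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exact regularity of densities of SDEs]{The exact regularity of densities of SDEs with measurable and path dependent drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an error $o(h)$ and in every dimension, the worst modulus of continuity of the density of an It\^o process with additive noise and a path dependent drift of given size. It has the form $c_1h(\log\frac1h-\log\log\frac1h)+c_2h$, and we identify both constants. This solves asymptotically a control problem of Ba\~nos and Kr\"uhner and gives the optimal $\alpha$-H\"older constant up to $o(1)$ as $\alpha\to1$. We then describe all densities which occur. For uniformly elliptic Lipschitz diffusion coefficients, a law can be reached at a given time with a locally bounded drift if and only if it has a strictly positive density which is locally of Zygmund class.
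\end{abstract}

\maketitle

\section{Introduction}

A non-degenerate noise smooths the law of the solution of a stochastic differential equation (SDE), even if the drift has no regularity at all. The basic model for this effect is
\begin{align}\label{e:intro}
X(t)=x_0+\int_0^t\beta(s)\,ds+W(t),\quad t\in[0,T],
\end{align}
where $W$ is a $d$-dimensional Brownian motion and $\beta$ is progressively measurable with $|\beta|\le K$. The largest possible value of the density of $X(T)$ at a point is known. It is produced by the drift which pushes towards that point at full speed, see Z.\ Qian and W.\ Zheng \cite{QZ} for diffusions and D.\ Ba\~nos and P.\ Kr\"uhner \cite{BK16} for general $\beta$.

Less is known about the oscillation of the density. Ba\~nos and Kr\"uhner \cite[Theorem 2.1]{BK17} prove for $d=1$ that it is H\"older continuous of every order $\alpha<1$, with an explicit constant $C^K_\alpha(T)$. They pose the control problem of maximising an increment of the density, bound its value from above and leave it unsolved. D.\ Taguchi and A.\ Tanaka \cite{TT} obtain every order $\alpha<1$ in any dimension, for smooth diffusion coefficients and certain unbounded path dependent drifts. M.\ Romito \cite{R16,R18} derives Besov and H\"older estimates by probabilistic arguments and from the Fokker--Planck equation. For locally bounded drift, P.\ Kr\"uhner and S.\ Xu \cite{KX} give explicit local bounds, while local H\"older continuity and positivity follow from the theory of V.\ I.\ Bogachev, N.\ V.\ Krylov, M.\ R\"ockner and S.\ V.\ Shaposhnikov \cite{BKR,BKRS,BRS}. Differentiability of the density is available under H\"older conditions on the drift, see S.\ Menozzi, A.\ Pesce and X.\ Zhang \cite{MPZ}.

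The opposite question, which densities a bounded drift can produce, has been studied in control theory. K.\ Elamvazhuthi, H.\ Kuiper, M.\ Kawski and S.\ Berman \cite{EKB,EKKB} steer a reflected Brownian motion in a bounded domain to any target density which is bounded away from zero and at least Lipschitz continuous.

This paper has two main results. Theorem \ref{t:main} gives, in every dimension, the largest possible increment of the density over a distance $h$. For $d=K=1$ it reads
$$\Big(\frac{\phi(\sqrt T)}{\sqrt T}+\Phi(\sqrt T)\Big)\,h\,\Big(\frac{8}{\sqrt{2\pi e}}\Big(\log\frac1h-\log\log\frac1h\Big)+\gamma+o(1)\Big),$$
where $\gamma$ is an explicit integral. It follows that $C_\alpha^K(T)$ exceeds the optimal H\"older constant by a factor which tends to $e$ as $\alpha\to1$. Theorem \ref{t:class} closes the gap between the necessary condition (H\"older) and the sufficient condition (Lipschitz) quoted above. The attainable densities are exactly the strictly positive ones which are locally of Zygmund class. In particular, they may be nowhere differentiable.

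Two by-products should not be regarded as new. An upper bound of order $h\log\frac1h$ already follows from \cite{BK17} by optimising over $\alpha$, and for additive noise the Zygmund estimate is the classical endpoint Schauder estimate for the heat equation. Our contributions are the two-sided expansion and the converse of the Zygmund estimate. We do not solve the control problem for fixed $h$, and we do not describe the possible tails when the drift is globally bounded.

As in \cite{BK17}, we use an approximate value function and control its error by the density bounds of \cite{BK16}. The new point is the choice of this function. The Bellman equation $\partial_sV=\frac12\Delta V+K|\nabla V|$, started from a dipole, creates mass. We collect this mass in a single Gaussian, whose weight solves an ordinary differential equation. Each scale above $h$ contributes the same amount until the Gaussian outweighs the dipole. This happens at the scale $1/\log\frac1h$ and causes the iterated logarithm. For the converse we prescribe a curve of densities and read off the drift as flux divided by density, a device also used in \cite{EKB}. Our curve is a variable coefficient version of Calder\'on's reproducing formula.

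Section \ref{s:main} contains the main results and their consequences. The control problem is treated in Section \ref{s:control} and the attainable laws in Section \ref{s:reach}. Two appendices collect the analytic tools and the Gaussian computations.

\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $\sgn(x):=1_{\{x\ne0\}}x/|x|$. The centred normal density with covariance $sI$ is $p_s$, and $\phi:=p_1$. For $d=1$, $\Phi$ is the distribution function of $\phi$. For a function or finite signed measure $\nu$ we put $P_s\nu:=p_s*\nu$, and $\langle f,\nu\rangle$ is the integral of $f$ against $\nu$. The operators $\partial_i$, $\nabla$, $\dv$ and the directional derivative $\partial_\xi$ act on the space variable, and $v_t:=v(t,\cdot)$. Balls are open. We always use continuous versions of densities when they exist. Constants $C$ may change from line to line.

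A continuous function $f:\R^d\to\R$ is \emph{locally Zygmund} if for every $R>0$ there is $C_R$ such that
$$|f(x+h)+f(x-h)-2f(x)|\le C_R|h|,\quad |x|,|h|\le R.$$

\section{Main results}\label{s:main}

Fix $d\ge1$, $T>0$ and $x_0\in\R^d$. For $K>0$ let $\cA_K$ be the class of all processes \eqref{e:intro} with $|\beta|\le K$, on arbitrary filtered probability spaces. The density of $X(t)$ is denoted by $\rho^X_t$ or $\rho_t$. It is continuous, cf.\ Lemma \ref{l:duhamel}. Put
\begin{gather*}
S(x):=\sup_{X\in\cA_K}\rho^X_T(x),\qquad \bar S:=\sup_{x\in\R^d}S(x),\\
\omega(h):=\sup_{X\in\cA_K}\ \sup_{|x-y|=h}|\rho^X_T(x)-\rho^X_T(y)|.
\end{gather*}
The function $S$ is the optimal density bound of \cite{BK16}. The modulus $\omega$ does not depend on $x_0$, so by conditioning it is also valid for random initial values.

The following quantities depend only on $d$. Let $\mu:=\|\nabla\phi\|_1$, $\kappa:=2\|\partial_1\nabla\phi\|_1$ and, for $r>0$,
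$$\psi_1(r):=\frac{\|\nabla\phi(\cdot-re_1)-\nabla\phi\|_1}{r},\qquad \psi_2(r):=\|r\nabla\phi-\partial_1\nabla\phi\|_1-\mu r,$$
where $e_1$ is the first unit vector. Define
\begin{align*}
\gamma&:=-\kappa\log\kappa+2\int_0^\infty\big(\psi_1(r)+\psi_2(r)-\kappa1_{\{r<1\}}\big)\frac{dr}r,\\
\lambda(h)&:=\kappa\log\frac1h-\kappa\log\log\frac1h+\gamma .
\end{align*}
The integral converges by Lemma \ref{l:psi}. If $d=1$, then $\kappa=8/\sqrt{2\pi e}$ and, by \cite[Section 2]{BK16},
\begin{align}\label{e:Sbar}
\bar S=\frac{\phi(K\sqrt T)}{\sqrt T}+K\Phi(K\sqrt T).
\end{align}

\begin{thm}\label{t:main}
There are $C,h_0>0$, depending only on $d,K,T$, such that the following holds for all $h\in(0,h_0)$, $x\in\R^d$ and unit vectors $\xi$, with $\Lambda:=K\lambda(Kh)$.
\begin{enumerate}
\item We have
$$\Big|\sup_{X\in\cA_K}\frac{\rho^X_T(x+h\xi)-\rho^X_T(x)}{h}-\Lambda\,S\Big(x+\frac{\xi}{\Lambda}\Big)\Big|\le\frac{C}{(\log\frac1h)^{1/6}}.$$
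In particular, as $h\to0$,
\begin{align}\label{e:omega}
\omega(h)=\bar SKh\Big(\kappa\log\frac1{Kh}-\kappa\log\log\frac1{Kh}+\gamma+o(1)\Big).
\end{align}
\item Every $X\in\cA_K$ satisfies
$$|\rho_T(x+h\xi)-\rho_T(x)|\le\kappa K\rho_T(x)\,h\log\frac1h+Ch.$$
For the drift $\beta(t)=-K\sgn\big(\partial_\xi\nabla p_{T-t}(X(t)-x)\big)$, which does not depend on $h$, we have $\rho_T(x)>0$ and
$$\rho_T(x+h\xi)-\rho_T(x)\ge\kappa K\rho_T(x)\,h\log\frac1h-Ch.$$
\end{enumerate}
\end{thm}
\begin{proof}
The substitution $Y(t):=KX(t/K^2)$ maps $\cA_K$ onto the class $\cA_1$ with horizon $K^2T$ and starting point $Kx_0$, and $\rho_T^X(x)=K^d\rho^Y_{K^2T}(Kx)$. It also preserves the form of the drift in (2). Hence it suffices to treat $K=1$, which is done in Propositions \ref{p:value} and \ref{p:single}. The SDE in (2) has a weak solution by Girsanov's theorem, and $\rho_T(x)>0$ by Proposition \ref{p:known}. Taking the supremum over $x$ and $\xi$ in the first estimate gives \eqref{e:omega}.
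\end{proof}

For $d=1$ and $x=0$, part (2) shows that the solution of
$$dX(t)=\sgn\big(T-t-X(t)^2\big)\,dt+dW(t)$$
has a density at time $T$ which is not Lipschitz continuous. Part (1) yields the optimal version of the constant in \cite[Theorem 2.1]{BK17}.

\begin{cor}\label{c:holder}
Let $H_\alpha$ be the smallest number which is an $\alpha$-H\"older constant of $\rho_T^X$ for all $X\in\cA_K$. Then, as $\alpha\uparrow1$,
$$H_\alpha=\frac{\bar SK^\alpha}{e}\Big(\frac\kappa{1-\alpha}-\kappa\log\frac1{1-\alpha}+\gamma\Big)+o(1).$$
\end{cor}
\begin{proof}
We have $H_\alpha=\sup_{h>0}\omega(h)h^{-\alpha}$. Write $\eps=1-\alpha$ and $Kh=e^{-y/\eps}$. By \eqref{e:omega},
$$\omega(h)h^{-\alpha}=\bar SK^\alpha e^{-y}\Big(\frac{\kappa y}\eps-\kappa\log\frac y\eps+\gamma+\delta(h)\Big),$$
where $\delta(h)\to0$ as $h\to0$. Choose $h_1<1/K$ such that the last three terms in the bracket have a negative sum for $h\le h_1$. For $h>h_1$ the left side is bounded uniformly in $\alpha$, because $\omega\le\bar S$. The choice $y=1$ gives $(1+o(1))\bar SK^\alpha\kappa/(e\eps)$, and $ye^{-y}$ has its strict maximum at $1$. So the supremum may be restricted to $y=1+o(1)$, where $\log y$ and $\delta(h)$ are $o(1)$. Finally, with $c:=\log\frac1\eps-\frac\gamma\kappa$, the function $e^{-y}(y/\eps-c)$ is maximal at $y=1+\eps c$, with value $\eps^{-1}e^{-1-\eps c}=e^{-1}(1/\eps-c)+o(1)$.
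\end{proof}

For comparison, the constant of \cite{BK17} satisfies $C^K_\alpha(T)\sim\kappa K\bar S/(1-\alpha)$ with $\bar S$ as in \eqref{e:Sbar}, so that $C_\alpha^K(T)/H_\alpha\to e$.

We turn to the set of all attainable densities and now allow multiplicative noise. Let $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ be Borel measurable. Assume that $a:=\sigma\sigma^\top$ satisfies, for some $A\ge1$ and all $t,x,y$,
\begin{align}\label{e:a}
A^{-1}I\le a(t,x)\le AI,\qquad|a(t,x)-a(t,y)|\le A|x-y|.
\end{align}
Consider continuous adapted processes, on any filtered probability space, with
\begin{align}\label{e:sde}
X(t)=x_0+\int_0^t\beta(s)\,ds+\int_0^t\sigma(s,X(s))\,dW(s),\quad t\in[0,T].
\end{align}
Following \cite{KX}, we call the progressively measurable drift $\beta$ \emph{locally bounded} if for every $R$ there is a constant $C_R$ with $|\beta(t)|1_{\{|X(t)|\le R\}}\le C_R$ for all $t$.

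\begin{thm}\label{t:class}
Assume \eqref{e:a}. For a probability measure $\pi$ on $\R^d$ the following statements are equivalent.
\begin{enumerate}
\item $\pi$ is the law of $X(T)$ for a process \eqref{e:sde} with locally bounded drift.
\item For every ball $B_0$ there are a bounded Borel function $b$ with compact support and a weak solution of \eqref{e:sde} with $\beta(t)=b(t,X(t))$ such that the law of $X(T)$ agrees with $\pi$ on the Borel subsets of $B_0$.
\item $\pi$ has a strictly positive density which is locally Zygmund.
\end{enumerate}
\end{thm}
\begin{proof}
Each of (1) and (2) implies (3) by Proposition \ref{p:necessary}. The converse implications are Propositions \ref{p:global} and \ref{p:local}.
\end{proof}

Thus the set of attainable laws does not depend on $\sigma$, $x_0$ or $T$, and no local property beyond (3) can be deduced from boundedness of the drift.

\begin{cor}
Let $d=1$ and let $J$ be a bounded interval. There is a bounded Borel function $b$ such that a weak solution of $dX(t)=b(t,X(t))dt+dW(t)$, $X(0)=x_0$, has a density at time $T$ which is differentiable at no point of $J$. With a locally bounded drift one can take $J=\R$.
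\end{cor}
\begin{proof}
The function $w(x):=\sum_{n\ge1}2^{-n}\cos(2^nx)$ is nowhere differentiable \cite{H}. Its second differences are bounded by $\sum_n2^{-n}\min(4,4^nh^2)\le C|h|$. Apply Theorem \ref{t:class} to the density proportional to $(2+w)\phi$.
\end{proof}

\section{A control problem}\label{s:control}

In this section $K=1$, suprema are taken over $X\in\cA_1$, and all constants depend only on $d$ and $T$. As they do not depend on $x_0$, we may move the point $x$ of Theorem \ref{t:main} to the origin. The problem is then to maximise $\langle\rho_T,\nu_h\rangle$, where
$$\nu_h:=\frac{\delta_{h\xi}-\delta_0}{h}.$$
We use one external fact. By \cite[Theorems 2.1, 2.2]{BK16}, see also \cite[Section 2]{KX}, $X(t)$ has a density for every $X\in\cA_1$ and $t>0$, and
\begin{align}\label{e:bound}
\|\rho_t\|_\infty\le C(1+t^{-1/2})^d.
\end{align}
We begin with the usual Duhamel formula and a crude a priori estimate.

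\begin{lem}\label{l:duhamel}
Let $X\in\cA_1$. Then $\rho_t$ is continuous for $t>0$, and for $0<\tau<t\le T$ and every finite signed measure $\nu$,
\begin{align}\label{e:duhamel}
\langle\rho_t,\nu\rangle=\langle\rho_{t-\tau},P_\tau\nu\rangle+\int_0^\tau\E\big[\beta(t-s)\cdot\nabla P_s\nu(X(t-s))\big]ds.
\end{align}
Moreover,
\begin{align}\label{e:apriori}
|\rho_t(y)-\rho_t(z)|\le C|y-z|^{3/4},\quad t\in[T/2,T],\ y,z\in\R^d.
\end{align}
\end{lem}
\begin{proof}
For $f\in C_c^\infty(\R^d)$, It\^o's formula for $P_{t-u}f(X(u))$, $u\in[t-\tau,t]$, gives \eqref{e:duhamel} with $\nu=f\,dy$. Hence
$$y\mapsto P_\tau\rho_{t-\tau}(y)+\int_0^\tau\E\big[\beta(t-s)\cdot\nabla p_s(X(t-s)-y)\big]ds$$
is a version of $\rho_t$. We have
$$\|\nabla p_s(\cdot-y)-\nabla p_s(\cdot-z)\|_1\le C\min\Big(\frac{|y-z|}s,\frac1{\sqrt s}\Big)\le C|y-z|^{3/4}s^{-7/8}.$$
By \eqref{e:bound} this version is therefore $\frac34$-H\"older continuous, and $\tau=T/4$ yields \eqref{e:apriori}. Integrating it against $\nu$ gives \eqref{e:duhamel} in general.
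\end{proof}

The next proposition replaces the Bellman equation near the terminal time by a scalar equation. For a finite signed measure $\nu$ let $m$ be the absolutely continuous solution of
\begin{align}\label{e:ode}
m'(s)=\|\nabla U_s\|_1,\quad m(0)=0,\qquad\text{where }U_s:=P_s\nu+m(s)p_s.
\end{align}
It exists and is unique, since the right side is locally integrable in $s$ for $m=0$ and Lipschitz in $m$ with the locally integrable constant $\|\nabla p_s\|_1=\mu/\sqrt s$.

\begin{prop}\label{p:error}
For every finite signed measure $\nu$ and $0<\tau\le T/2$,
$$\Big|\sup_X\langle\rho_T,\nu\rangle-\sup_X\langle\rho_{T-\tau},U_\tau\rangle\Big|\le C\,\mathcal E(\nu,\tau),$$
where
$$\mathcal E(\nu,\tau):=\int_0^\tau\int_{\R^d}\big(|z|^{3/4}+s^{3/8}\big)|\nabla U_s(z)|\,dz\,ds.$$
\end{prop}
\begin{proof}
By \eqref{e:duhamel} for $\nu$ and for $\delta_0$, the functions $s\mapsto\langle\rho_{T-s},P_s\nu\rangle$ and $s\mapsto\langle\rho_{T-s},p_s\rangle$ are absolutely continuous on $[0,\tau]$. The product rule gives
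\begin{align*}
\langle\rho_T,\nu\rangle-\langle\rho_{T-\tau},U_\tau\rangle
&=\int_0^\tau\E\big[\beta(T-s)\cdot\nabla U_s(X(T-s))\big]ds\\
&\qquad-\int_0^\tau m'(s)\langle\rho_{T-s},p_s\rangle\,ds\\
&\le\int_0^\tau\big\langle\rho_{T-s},|\nabla U_s|-m'(s)p_s\big\rangle\,ds.
\end{align*}
Equality holds if $\beta(t)=\beta^*(t):=\sgn\big(\nabla U_{T-t}(X(t))\big)$ for $t\in(T-\tau,T)$.

By \eqref{e:ode} the function $|\nabla U_s|-m'(s)p_s$ has integral zero, so we may replace $\rho_{T-s}$ by $\rho_{T-s}-\rho_{T-s}(0)$ in the last line. By \eqref{e:apriori}, the absolute value of that line is then at most $C\mathcal E(\nu,\tau)$. This proves the upper bound for $\sup_X\langle\rho_T,\nu\rangle$.

For the lower bound take any $X\in\cA_1$ and change the measure by the stochastic exponential of $\int1_{(T-\tau,T)}(\beta^*-\beta)\cdot dW$. The integrand is bounded, so Girsanov's theorem applies. Under the new measure $X$ belongs to $\cA_1$, has the same density $\rho_{T-\tau}$ as before, and has drift $\beta^*$ after time $T-\tau$. The case of equality completes the proof.
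\end{proof}

\begin{prop}\label{p:value}
Let $L:=\log\frac1h$ and $\lambda:=\lambda(h)$. Then, as $h\to0$,
$$\sup_X\langle\rho_T,\nu_h\rangle=\lambda S(\xi/\lambda)+O(L^{-1/6}).$$
\end{prop}
\begin{proof}
Put $\tau:=L^{-4/3}$, $n:=e^{2\mu\sqrt\tau}$ and $f_X:=P_\tau\rho^X_{T-\tau}$. By \eqref{e:bound} and \eqref{e:apriori},
\begin{align}\label{e:fX}
\|f_X\|_\infty\le C,\quad\|\nabla f_X\|_\infty\le C\tau^{-1/8},\quad\|\nabla^2f_X\|_\infty\le C\tau^{-5/8}.
\end{align}

First apply Proposition \ref{p:error} to $\nu=\delta_0$. Here $U_s=e^{2\mu\sqrt s}p_s$ and $\mathcal E(\delta_0,\tau)\le C\tau^{7/8}$. After a translation we obtain, uniformly in $y\in\R^d$,
\begin{align}\label{e:S}
S(y)=n\sup_Xf_X(y)+O(L^{-7/6}).
\end{align}

Now apply it to $\nu=\nu_h$. Lemma \ref{l:ode} states that $\mathcal E(\nu_h,\tau)=O(L^{-1/6})$ and $m(\tau)=n\lambda+O(L^{-1/6})$. Hence
$$\sup_X\langle\rho_T,\nu_h\rangle=\sup_X\Big(\frac{f_X(h\xi)-f_X(0)}h+n\lambda f_X(0)\Big)+O(L^{-1/6}).$$
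By Taylor's formula and \eqref{e:fX}, the expression in brackets differs from $n\lambda f_X(\xi/\lambda)$ by at most
$$(n-1)\|\nabla f_X\|_\infty+\Big(h+\frac n\lambda\Big)\|\nabla^2f_X\|_\infty\le C\tau^{3/8}+CL^{-1}\tau^{-5/8}\le CL^{-1/6}.$$
The claim follows from \eqref{e:S} with $y=\xi/\lambda$, since $0<\lambda\le CL$.
\end{proof}

\begin{prop}\label{p:single}
Let $X\in\cA_1$ and $h^2<T/2$. Then
$$|\langle\rho_T,\nu_h\rangle|\le\kappa\rho_T(0)\log\tfrac1h+C.$$
If $\beta(t)=-\sgn\big(\partial_\xi\nabla p_{T-t}(X(t))\big)$, then $\langle\rho_T,\nu_h\rangle\ge\kappa\rho_T(0)\log\frac1h-C$.
\end{prop}
\begin{proof}
Use \eqref{e:duhamel} with $t=T$ and $\tau=T/2$. The first term is bounded. By \eqref{e:bound} and \eqref{e:dipole}, so are the integral over $(0,h^2)$ and the error made in replacing $\nabla P_s\nu_h$ by $-\partial_\xi\nabla p_s$ on $(h^2,T/2)$. Thus
$$\langle\rho_T,\nu_h\rangle=\int_{h^2}^{T/2}\E\big[-\beta(T-s)\cdot\partial_\xi\nabla p_s(X(T-s))\big]ds+O(1).$$
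The integrand is bounded in absolute value by $\langle\rho_{T-s},|\partial_\xi\nabla p_s|\rangle$, and it equals this number for the special drift. From \eqref{e:duhamel} with $\nu=\delta_0$ we get $|\rho_T(0)-P_s\rho_{T-s}(0)|\le C\sqrt s$. With \eqref{e:apriori} this gives $|\rho_{T-s}(z)-\rho_T(0)|\le C(|z|^{3/4}+s^{3/8})$, and hence
$$\langle\rho_{T-s},|\partial_\xi\nabla p_s|\rangle=\frac{\kappa}{2s}\rho_T(0)+O(s^{-5/8}).$$
Integration over $(h^2,T/2)$ proves both claims.
\end{proof}

\section{A controllability problem}\label{s:reach}

In this section we assume \eqref{e:a}, and constants may depend on all the data. We write
$$\cD v:=\partial_tv-\frac12\sum_{i,j}\partial_i\partial_j(a_{ij}v)$$
in the sense of distributions. Suppose that $\cD v=r-\dv F$ with $v,r,F$ locally bounded, and that $\chi$ is smooth, or a Lipschitz function of $t$ alone. Then
\begin{align}\label{e:product}
\begin{split}
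\cD(\chi v)={}&\chi r+F\cdot\nabla\chi+v\Big(\partial_t\chi+\frac12\sum_{i,j}a_{ij}\partial_i\partial_j\chi\Big)\\
&-\dv\big(\chi F+v\,a\nabla\chi\big).
\end{split}
\end{align}
We need two known facts about the Fokker--Planck equation.

\begin{prop}\label{p:known}
Let $b:[0,T]\times\R^d\to\R^d$ be Borel and locally bounded. Let $(\pi_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures with $\pi_0=\delta_{x_0}$ and $\cD\pi=-\dv(b\pi)$ on $(0,T)\times\R^d$.
\begin{enumerate}
\item For $t\in(0,T)$ we have $\pi_t=\rho_t\,dx$, where $\rho$ is strictly positive and locally H\"older continuous, of some order, on $(0,T)\times\R^d$.
\item If $\int_0^T\int|b|\,d\pi_t\,dt<\infty$, then \eqref{e:sde} with $\beta(t)=b(t,X(t))$ has a weak solution such that $X(t)$ has law $\pi_t$ for every $t\in[0,T]$.
\end{enumerate}
\end{prop}
\begin{proof}
For the H\"older continuity see \cite[Section 3]{BKR} or \cite[Chapter 6]{BKRS}, and for the positivity see \cite{BRS}. Part (2) is the superposition principle \cite[Theorem 2.5]{Tr}, combined with the equivalence of martingale problems and weak solutions.
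\end{proof}

The necessity of the Zygmund condition follows by freezing the coefficients.

\begin{prop}\label{p:necessary}
Let $X$ satisfy \eqref{e:sde} with locally bounded drift. Then $X(t)$ has a density $\rho_t$, the function $\rho$ is continuous and strictly positive on $(0,T]\times\R^d$, and $\rho_T$ is locally Zygmund.
\end{prop}
\begin{proof}
Continue $X$ to $[0,T+1]$ by an independent Brownian motion, so that $a=I$ and $\beta=0$ after time $T$. Let $b(t,x)$ be a locally bounded Borel version of $\E[\beta(t)\,|\,X(t)=x]$. By It\^o's formula the marginals of $X$ satisfy the assumptions of Proposition \ref{p:known} on $[0,T+1]$. This proves all claims but the last.

Let $\chi\in C_c^\infty((0,T+1)\times\R^d)$ and $v:=\chi\rho$. It suffices to bound the second difference of $v_T$ at $x$ with step $h$ by $C|h|$, uniformly in $x\in\R^d$ and $|h|^2\le T$. The function $v$ is $\alpha$-H\"older continuous for some $\alpha\in(0,1)$, and by \eqref{e:product} we have $\cD v=r-\dv F$ with $r,F$ bounded and compactly supported.

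Fix $x$ and put $w_t(z):=(a(t,z)-a(t,x))v_t(z)$. Let $k_s$ be the centred normal density with covariance $\int_{T-s}^Ta(t,x)\,dt$. Testing the equation with $k_{T-t}*f$ for $f\in C_c^\infty(\R^d)$ gives $v_T=\int_0^TR_s\,ds$ as distributions, where
$$R_s:=k_s*r_{T-s}-\sum_i\partial_ik_s*F^i_{T-s}+\frac12\sum_{i,j}\partial_i\partial_jk_s*w^{ij}_{T-s}.$$
The derivatives of $k_s$ have integral zero, and
$$|w_t(z)-w_t(y)|\le C|z-y|+C|y-x|\,|z-y|^\alpha.$$
Since the covariance of $k_s$ is comparable to $sI$, it follows that
$$|\nabla^lR_s(y)|\le Cs^{-l/2}\big(s^{-1/2}+|y-x|s^{\alpha/2-1}\big),\quad l=0,2.$$
In particular $v_T=\int_0^TR_s\,ds$ holds pointwise. We use $l=0$ for $s\le|h|^2$ and $l=2$ for $s>|h|^2$ and obtain
\begin{align*}
|v_T(x+h)&+v_T(x-h)-2v_T(x)|\\
&\le C\int_0^{|h|^2}\big(s^{-1/2}+|h|s^{\alpha/2-1}\big)ds+C|h|^2\int_{|h|^2}^Ts^{-3/2}ds\le C|h|.\qedhere
\end{align*}
\end{proof}

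The next lemma is the main step towards the converse. Keeping a profile $g$ fixed requires a flux of the size of $\nabla g$, which need not be bounded. We show that a Zygmund profile can still be reached at one instant with a bounded flux.

\begin{lem}\label{l:extension}
Let $g$ be locally Zygmund with compact support in a ball $B$, and let $\eps>0$. There are a continuous function $v$ and a bounded Borel vector field $F$ on $[0,T]\times\R^d$, both vanishing for $x\notin B$, such that $\cD v=-\dv F$, $v_T=g$ and
$$\|v_t-g\|_\infty\le\eps,\qquad\int v_t\,dx=\int g\,dx,\qquad t\in[0,T].$$
\end{lem}
\begin{proof}
For $0<s\le1\wedge T$ put $g_s:=P_sg$, $\hat a_s:=a(T-s,\cdot)$ and
$$M_s:=\frac12\int_0^s\big(I+P_u\hat a_u\big)du,\qquad w_s:=g_s-\dv(M_s\nabla g_s).$$
From \eqref{e:a} we get
$$|M_s|+|\nabla M_s|\le Cs,\qquad|\nabla^2M_s|+|\hat a_s-P_s\hat a_s|\le C\sqrt s.$$
Together with Lemma \ref{l:zygmund} this gives $|w_s-g_s|\le C\sqrt s$ and $|\nabla(w_s-g_s)|\le C$. In particular $w_s\to w_0:=g$ uniformly as $s\to0$. Since $\partial_sg_s=\frac12\Delta g_s$, for almost every $s$ we have
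$$\partial_sw_s=-\frac12\dv\big((P_s\hat a_s)\nabla g_s+M_s\nabla\Delta g_s\big).$$
Therefore $\cD(w_{T-t})=-\frac12\dv G_{T-t}$, where
$$G_s:=(\hat a_s-P_s\hat a_s)\nabla g_s+\hat a_s\nabla(w_s-g_s)-M_s\nabla\Delta g_s+w_s\dv\hat a_s$$
and the divergence of a matrix is taken row by row. By the bounds above and Lemma \ref{l:zygmund}, all four terms are bounded uniformly in $s$.

Let $0<\delta<1\wedge T$. The function $w_\delta$ is bounded and Lipschitz, so $\cD(w_{(T-t)\wedge\delta})$ is the divergence of a bounded field on all of $(0,T)\times\R^d$. Choose $\zeta\in C_c^\infty(B)$ with $\zeta=1$ on $\supp g$ and set $\tilde v_t:=\zeta w_{(T-t)\wedge\delta}$. By \eqref{e:product}, $\cD\tilde v=r-\dv\tilde F$ with $r,\tilde F$ bounded and vanishing outside $B$.

It remains to correct the mass. The function $c(t):=\int(\tilde v_t-g)\,dx$ is Lipschitz, with $c(T)=0$ and $c'(t)=\int r_t\,dx$. Let $\vartheta$ and $\cB$ be as in Lemma \ref{l:div} for the ball $B$ and put $v_t:=\tilde v_t-c(t)\vartheta$. Then
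$$\cD v=-\dv\Big(\cB r_t+\tilde F-\frac{c(t)}2\dv(a\vartheta)\Big).$$
Finally, $\sup_t\|v_t-g\|_\infty\to0$ as $\delta\to0$.
\end{proof}

For the two remaining proofs let $q_t$ be the density at time $t$ of a weak solution of \eqref{e:sde} with $\beta=0$. Such a solution exists because $a^{1/2}$ is Lipschitz in $x$. Its first moments are bounded on $[0,T]$, $\cD q=0$, and Proposition \ref{p:necessary} applies to it. We also fix a smooth function $\theta:[0,T]\to[0,1]$ with $\theta=0$ on $[0,T/2]$ and $\theta(T)=1$. From now on $\cB$ is the operator of Lemma \ref{l:div} for the unit ball.

\begin{prop}\label{p:global}
Every strictly positive, locally Zygmund probability density $f$ is the density of $X(T)$ for a process \eqref{e:sde} with locally bounded drift.
\end{prop}
\begin{proof}
Take a locally finite family of balls $B_n$ and a partition of unity consisting of non-zero, non-negative functions $\chi_n\in C_c^\infty(B_n)$. For sufficiently small $\eps_n>0$ the smooth function $\eta:=\sum_n\eps_n\chi_n$ satisfies $0<\eta\le f/2$ and $\int((1+|x|)\eta+|\nabla\eta|)\,dx<\infty$. Put
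$$c_n:=\frac{\int\chi_n(f-\eta)\,dx}{\int(f-\eta)\,dx},\qquad g_n:=\frac{\chi_n(f-\eta)}{c_n}.$$
Then $\sum_nc_n=1$, each $\eta+g_n$ is a probability density, and $f=\sum_nc_n(\eta+g_n)$.

By Lemma \ref{l:zygmund}, $g_n$ is locally Zygmund. Let $v^n,F^n$ be given by Lemma \ref{l:extension} for $g_n$, $B_n$ and $\eps=\frac12\inf_{B_n}\eta$. Then $u^n_t:=\eta+v_t^n\ge\eta/2$ is a probability density, and so is $\rho^n_t:=(1-\theta(t))q_t+\theta(t)u^n_t$. The latter curve is weakly continuous and starts at $\delta_{x_0}$. It satisfies $\cD\rho^n=-\dv G^n$ with
$$G^n_t:=\theta'(t)\,\cB(u^n_t-q_t)+\theta(t)\Big(F^n_t+\frac12\dv(a\eta)\Big).$$
The field $G^n$ vanishes for $t\le T/2$ and is integrable on $[0,T]\times\R^d$ by Lemma \ref{l:div}. Proposition \ref{p:known}(2) yields a weak solution with drift $b_n:=G^n/\rho^n$ and terminal density $\eta+g_n$, once we know that $b_n$ is locally bounded.

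In fact $b_n$ is locally bounded uniformly in $n$. On a given ball only finitely many of the $v^n$ and $F^n$ are non-zero, and $\|u^n_t-q_t\|_1\le2$. So $G^n$ is locally bounded uniformly in $n$ by Lemma \ref{l:div}. Moreover $\rho^n\ge\min(q,\eta/2)$, and this function is locally bounded away from zero on $[T/2,T]\times\R^d$.

Now draw an index $N$ at time $0$ with $P(N=n)=c_n$, and on $\{N=n\}$ run the $n$-th weak solution. The resulting process has the locally bounded drift $b_N(t,X(t))$ and the terminal density $f$.
\end{proof}

\begin{prop}\label{p:local}
Let $f$ be as in Proposition \ref{p:global} and let $B_0$ be a ball. There are a bounded Borel function $b$ with compact support and a weak solution of \eqref{e:sde} with $\beta(t)=b(t,X(t))$ such that $\rho_T=f$ on $B_0$.
\end{prop}
\begin{proof}
Choose $\zeta\in C_c^\infty(\R^d)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_0$. Since $\int\zeta f\,dx<1$, there is $\chi\in C_c^\infty(\R^d)$ with $0\le\chi<1$ such that $\int\chi q_T\,dx>\int\zeta f\,dx$ and $(1-\chi)q_T\le f$ on $\supp\zeta$. Put
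$$g:=\zeta\big(f-(1-\chi)q_T\big)+g_0,$$
where $0\le g_0\in C_c^\infty(\R^d)$ vanishes on $B_0$ and is chosen so that $\int g\,dx=\int\chi q_T\,dx$. Then $g\ge0$ is locally Zygmund with compact support. Let $v$ be given by Lemma \ref{l:extension} for $g$ and a ball containing its support, and define
$$c(t):=\frac{\int\chi q_t\,dx}{\int\chi q_T\,dx},\qquad\rho_t:=(1-\theta(t)\chi)q_t+\theta(t)c(t)v_t.$$
The function $c$ is Lipschitz by It\^o's formula. We have $\int\rho_t\,dx=1$ and $\rho_T=f$ on $B_0$. If $\eps$ in Lemma \ref{l:extension} is small enough, then $\rho>0$.

By \eqref{e:product}, $\cD\rho=\cD(\rho-q)=r-\dv F$, where $r$ and $F$ are bounded, have compact support and vanish for $t\le T/2$. As $\rho_t-q_t$ is supported in a fixed compact set and has integral zero, $\int r_t\,dx=0$ for almost every $t$. Hence $\cD\rho=-\dv(b\rho)$ with $b_t:=(F_t+\cB r_t)/\rho_t$. This field is bounded and has compact support, and Proposition \ref{p:known}(2) completes the proof.
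\end{proof}

\appendix
\section{Zygmund properties and the divergence equation}

Both lemmas in this appendix are classical. We include the short proofs.

\begin{lem}\label{l:zygmund}
Let $g$ be locally Zygmund. Then so is $\chi g$ for every smooth $\chi$. If $g$ has compact support, then for $0<s\le1$,
$$|\nabla P_sg|\le C\Big(1+\log\frac1s\Big),\qquad|\nabla^2P_sg|\le\frac C{\sqrt s},\qquad|\nabla^3P_sg|\le\frac Cs.$$
\end{lem}
\begin{proof}
The second difference of $\chi g$ at $x$ is $\chi(x)$ times that of $g$, plus $\sum_\pm(\chi(x\pm h)-\chi(x))g(x\pm h)$. This proves the first claim. If $g$ has compact support, then the Zygmund inequality holds for all $x,h$ with one constant. The kernel $\nabla^2p_s$ is even and has integral zero, so
$$\nabla^2P_sg(x)=\frac12\int\nabla^2p_s(z)\big(g(x+z)+g(x-z)-2g(x)\big)dz.$$
This gives the second bound, and the third follows from $P_s=P_{s/2}P_{s/2}$. For the first, integrate $\partial_u\nabla P_ug=\frac12\nabla\Delta P_ug$ over $(s,1)$.
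\end{proof}

The following operator is due to M.\ E.\ Bogovski\u{\i} \cite{Bo}.

\begin{lem}\label{l:div}
Let $B$ be a ball and $\vartheta\in C_c^\infty(B)$ a probability density. For a locally bounded Borel function $r$ with $\int(1+|y|)|r(y)|\,dy<\infty$ put
$$\cB r(x):=\int r(y)(y-x)\int_1^\infty\vartheta\big(y+u(x-y)\big)u^{d-1}du\,dy.$$
Then $-\dv\cB r=r-\vartheta\int r\,dy$ and
$$\|\cB r\|_1\le C\int(1+|y|)|r(y)|\,dy,\qquad\sup_{|x|\le R}|\cB r|\le C_R\Big(\|r\|_1+\sup_{|y|\le R+1}|r|\Big).$$
The field $\cB r$ vanishes outside the convex hull of $B\cup\{r\ne0\}$.
\end{lem}
\begin{proof}
For a bounded vector field $\Psi$, the substitutions $z=y+u(x-y)$ and $t=1/u$ give
$$\int\Psi\cdot\cB r\,dx=\iint\int_0^1\Psi\big(y+t(z-y)\big)\cdot(y-z)\,dt\,\vartheta(z)r(y)\,dz\,dy.$$
This yields the $L^1$ bound. For $\Psi=\nabla f$ the inner integral is $f(y)-f(z)$, which yields the divergence. If $|x|\le R$, the integrand in the definition vanishes unless $(u-1)|x-y|\le C_R$. So the kernel is bounded by $C_R(1+|x-y|^{1-d})$, and the local bound follows. Finally, $x$ lies on the segment from $y$ to $y+u(x-y)$.
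\end{proof}

\section{Normal estimates}

In this appendix all constants depend only on $d$.

\begin{lem}\label{l:psi}
For $j=1,2$ we have $0\le\psi_j(r)\le Cr^{-1/2}$ and $|\psi_j(r)-\kappa/2|\le Cr$, and $\psi_2$ is non-increasing. Consequently $I_j(r):=2\int_r^\infty\psi_j(u)\frac{du}u$ satisfies $I_j(r)\le Cr^{-1/2}$ and
$$I_j(r)=\kappa\log\frac1r+\gamma_j+O(r),\quad0<r\le1,$$
with constants $\gamma_j$ such that $\gamma=\gamma_1+\gamma_2-\kappa\log\kappa$.
\end{lem}
\begin{proof}
Taylor's formula and the triangle inequality give $|\psi_j(r)-\kappa/2|\le Cr$, the bound $\psi_1(r)\le\min(\kappa/2,2\mu/r)$ and the monotonicity of $\psi_2$. Let $Z$ be a standard normal vector and $Y:=Z_1Z-e_1$. Since $Y$ is even in $Z$, we have $\E[Y\cdot Z/|Z|]=0$, and so
$$\psi_2(r)=\E\Big[|rZ+Y|-r|Z|-Y\cdot\frac Z{|Z|}\Big].$$
The integrand is non-negative by convexity. It is at most
$$\min\Big(2|Y|,\frac{|Y|^2}{2r|Z|}\Big)\le\frac{|Y|^{3/2}}{\sqrt{r|Z|}},$$
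which has finite expectation in every dimension. The remaining claims follow with $\gamma_j:=\int_0^\infty(2\psi_j(u)-\kappa1_{\{u<1\}})\frac{du}u$.
\end{proof}

By scaling, rotation invariance and Taylor's formula, the dipole $\nu_h$ satisfies
\begin{align}\label{e:dipole}
\|\nabla P_s\nu_h\|_1=\frac1s\,\psi_1\Big(\frac h{\sqrt s}\Big)\le\frac{2\mu}{h\sqrt s},\qquad\|\nabla P_s\nu_h+\partial_\xi\nabla p_s\|_1\le\frac{Ch}{s^{3/2}}.
\end{align}

\begin{lem}\label{l:ode}
Let $m$ solve \eqref{e:ode} for $\nu=\nu_h$, and let $L:=\log\frac1h$ and $\tau:=L^{-4/3}$. Then, as $h\to0$,
$$e^{-2\mu\sqrt\tau}m(\tau)=\lambda(h)+O(L^{-1/6}),\qquad\mathcal E(\nu_h,\tau)=O(L^{-1/6}).$$
\end{lem}
\begin{proof}
By \eqref{e:dipole} we have $\int_0^s\|\nabla P_u\nu_h\|_1du=I_1(h/\sqrt s)$, and \eqref{e:ode} implies
$$\big|m'(s)-\|\nabla P_s\nu_h\|_1\big|\le\mu\,m(s)/\sqrt s.$$
For $s\le\tau$, Gronwall's lemma gives $0\le m(s)\le e^{2\mu\sqrt s}I_1(h/\sqrt s)\le CL$, and hence $|m(s)-I_1(h/\sqrt s)|\le CL\sqrt s$. Put $s_0:=L^{-4}$. By Lemma \ref{l:psi},
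\begin{align}
e^{-2\mu\sqrt{s_0}}m(s_0)&=\kappa L-2\kappa\log L+\gamma_1+O(L^{-1}),\label{e:m1}\\
c_-\le m(s)&\le c_+\quad\text{for }s\in[s_0,\tau],\text{ where }c_\pm:=\kappa L\pm CL^{1/3}.\label{e:m2}
\end{align}

On $[s_0,\tau]$ we use the second estimate in \eqref{e:dipole}. By scaling,
\begin{align*}
m'(s)&=\|m(s)\nabla p_s-\partial_\xi\nabla p_s\|_1+O(hs^{-3/2})\\
&=\frac{\mu\,m(s)}{\sqrt s}+\frac{\psi_2(m(s)\sqrt s)}s+O(hs^{-3/2}).
\end{align*}
Therefore
\begin{align}\label{e:m3}
\Big[e^{-2\mu\sqrt s}m(s)\Big]_{s=s_0}^{s=\tau}=\int_{s_0}^\tau e^{-2\mu\sqrt s}\,\psi_2\big(m(s)\sqrt s\big)\frac{ds}s+O(hL^2).
\end{align}
For $c=c_\pm$ we have $c\sqrt{s_0}=\kappa L^{-1}(1+O(L^{-2/3}))$ and $c\sqrt\tau\sim\kappa L^{1/3}$. So Lemma \ref{l:psi} gives
\begin{align*}
\int_{s_0}^\tau\psi_2(c\sqrt s)\frac{ds}s&=I_2(c\sqrt{s_0})-I_2(c\sqrt\tau)\\
&=\kappa\log L-\kappa\log\kappa+\gamma_2+O(L^{-1/6}).
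\end{align*}
The integral in \eqref{e:m3} has the same expansion. This follows from \eqref{e:m2}, because $\psi_2$ is non-negative and non-increasing and $e^{-2\mu\sqrt s}=1+O(L^{-2/3})$. Adding \eqref{e:m1} proves the first claim.

For the second claim we note that
$$\int\big(|z|^{3/4}+s^{3/8}\big)|\nabla P_s\nu_h(z)|\,dz\le Cs^{-5/8}.$$
For $s\ge h^2$ this follows from $\nabla P_s\nu_h=-\int_0^1\partial_\xi\nabla p_s(\cdot-uh\xi)\,du$. For $s<h^2$ we estimate the two Gaussians separately and obtain the bound $Ch^{-1/4}s^{-1/2}\le Cs^{-5/8}$. Since $m\le CL$ on $[0,\tau]$,
$$\mathcal E(\nu_h,\tau)\le C\int_0^\tau\big(s^{-5/8}+Ls^{-1/8}\big)ds\le C\big(\tau^{3/8}+L\tau^{7/8}\big)\le CL^{-1/6},$$
as claimed.
\end{proof}

\end{document}
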